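\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bfseries Priority queues from logarithmically many delay lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\medskip

\noindent{\bfseries Abstract:} A delay line returns a packet a fixed
number of time slots after receiving it. In 2006, Sarwate and
Anantharam asked how many such lines, attached to a bufferless switch,
are needed to emulate exactly a priority queue of size $B$. They
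proved a lower bound of $\Omega(\log B)$, and the best construction we
know of uses $O(\log^2 B)$ lines. We close this gap: $O(\log B)$ lines
of total length $O(B)$ suffice, with a deterministic control. For a
queue with $\rho\le B$ ports, the optimal number of lines is
$\Theta(\rho\log(1+B/\rho))$. The construction spreads packets along the time
axis in a way that resembles the fair splitters which
Couëtoux, Gastaldi and Naves used to study load balancing on conveyor
belts.

\section{Introduction}

Every communication network must hold some of its traffic while the
rest goes through. This is difficult in an optical router, because
light cannot be written to a memory. A packet can only be postponed,
by sending it through a fiber of fixed length. Such a \emph{delay
line} is a conveyor belt that never stops: its content is out of reach
until it comes to the end, and must then be dealt with at once. The
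basic question is how many lines it takes to obtain the exact behavior
of a given kind of queue.

For a first-in first-out queue of size $B$, the answer is
$\Theta(\log B)$~\cite{fifo}. In a priority queue, a new packet may be
inserted anywhere in the order of service. Sarwate and
Anantharam~\cite{sa} raised the question for these queues, and proved
that $\Omega(\log B)$ lines are necessary and $O(\sqrt B)$ are
sufficient. Chiu, Chang, Cheng and Lee~\cite{cubic} lowered the upper
bound to $O(B^{1/3})$, and Datta~\cite{datta} to $O(B^\varepsilon)$ for
every $\varepsilon>0$. Tang, Wang, Nguyen, Ye and Lu~\cite{tang} then
reached $O(\log^2B)$, and the constant in that bound was improved by
Cheng, Yang, Wang, Tang and Tang~\cite{cheng}. To our knowledge, no
better order of growth has been obtained. We prove that the right
order is $\log B$. Equivalently, $M$ lines can provide a priority queue
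of size $2^{\Theta(M)}$, instead of $2^{\Theta(\sqrt M)}$.

Load balancing by even splitting appears in the work of Couëtoux, Gastaldi and
Naves~\cite{cgn} on networks of conveyor belts. A splitter in their
networks shares its traffic evenly between two belts. They observe
that a single item experiences each splitter as the toss of a fair
coin. The load of a belt is then a sum of probabilities, and a load
balancer is a device that samples the uniform distribution. We too
split evenly, to balance packets over dates rather than over belts. We
share the principle only, and none of their theorems is needed in the
proofs.

Other ingredients also have precedents. The outer layer of our
construction is that of Tang et al.~\cite{tang}: packets are
dispatched to modules according to their rank, each module feeds only
itself and its neighbors, and each accepts more packets per slot than
it emits. Keeping an item at a depth logarithmic in the time before it
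may be needed goes back to Hennie and Stearns~\cite{hs}. Shi's
oblivious heap~\cite{shi} moves items along random paths of a binary
tree, at the price of a small probability of failure, which an exact
emulation cannot afford. Dealing sorted lists cyclically, with an error
of one item per list, is familiar from Leighton's
columnsort~\cite{leighton}. Finally, we use concentrators in the sense
of Pinsker~\cite{pinsker}, built from the random Cayley graphs of Alon
and Roichman~\cite{ar}. The new part is a module with $O(\log F)$ lines
that handles all the ranks of order $F$ to $F^2$. The modules
of~\cite{tang} handle, at that cost, ranks within a constant factor of
$F$.

We continue this introduction with the definitions, the results and an
outline of the construction. Section~\ref{sec:concentration} solves an
auxiliary problem, which takes care of collisions over short periods.
Section~\ref{sec:schedule} balances the packets over long periods.
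Section~\ref{sec:design} combines the two into priority queues.
Section~\ref{sec:lower} gives the matching lower bound, and
Section~\ref{sec:perspectives} lists some remaining questions.

\subsection{Delay networks and priority queues}

Time is divided into \emph{slots} $t=0,1,2,\ldots$ Packets have distinct
priorities, taken from a totally ordered set. An \emph{interval} of a
set of packets is a subset, possibly empty, of packets that are
consecutive in this order. Logarithms are in base $2$.

\begin{definition}
  A \emph{scenario} with \emph{size} $B$ and $\rho$ \emph{ports} starts
  with an empty queue. In each slot $t$,
  \begin{enumerate}[label=(\roman*),nosep]
  \item at most $\rho$ packets arrive;
  \item then at most $\rho$ packets leave, one after the other, each
    being the first or the last of the remaining packets in priority
    order;
  \item the set $Q_t$ of packets that remain satisfies $|Q_t|\le B$.
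  \end{enumerate}
\end{definition}

In the usual priority queue, the first packet leaves when a request is
made, and the last packet is dropped when the queue overflows. These
two events never occur in the same slot, so every run of that queue is
a scenario with one port. Our definition is more demanding, as it
allows service at both ends at any time.

\begin{definition}
  A \emph{delay network} consists of a switch and $M$ \emph{lines}, each
  with a positive integer \emph{length}. A packet that enters a line of
  length $d$ in slot $t$ comes out in slot $t+d$. The packets \emph{at the
  switch} in a slot are those that arrive or come out of a line. Each
  of them must leave or enter a line in that slot, and at most one
  packet enters each line.

  The network \emph{emulates} a priority queue of size $B$ with $\rho$
  ports if it has a deterministic control rule under which, in every
  scenario with these parameters, the packets leave exactly when the
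  scenario prescribes. In slot $t$, the rule knows the scenario only up
  to and including slot $t$.
\end{definition}

With one port, this is the model of a single $(M+2)\times(M+2)$
crossbar switch with $M$ feedback lines, as in~\cite{tang,cheng}. Our
main result is the following.

\begin{theorem}\label{thm:main}
  For every $B\ge1$, a priority queue of size $B$ with one port is
  emulated by a delay network with at most $10^5\log B+10^6$ lines, of
  total length $O(B)$.
\end{theorem}

The number of lines is optimal up to a constant factor by~\cite{sa}. So
is the total length, since a line of length $d$ holds at most $d$
packets. We have not tried to optimize the constants.

\subsection{Fair splitters along the time axis}

Consider a scenario with one port. If $p$ is the $r$-th packet of $Q_t$
in priority order, its \emph{slack} is
\[\sigma_t(p):=\min\{r,\ |Q_t|+1-r\}.\]
The slack measures how long $p$ can safely stay away from the switch.

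\begin{claim}\label{claim:slack}
  \begin{enumerate}[label=(\roman*),nosep]
  \item At most two packets of $Q_t$ have any given slack. For each $x$,
    the packets with $\sigma_t(p)\ge x$ form an interval of $Q_t$.
  \item If $p\in Q_t\cap Q_{t+1}$, then
    $|\sigma_{t+1}(p)-\sigma_t(p)|\le1$. If $\sigma_t(p)\ge2$, then
    $p\in Q_{t+1}$.
  \end{enumerate}
\end{claim}

\begin{proof}
  Item (i) is immediate. With one arrival and one departure at most,
  the number of packets on either side of $p$ changes by at most one. A
  packet with others on both sides cannot be the next to leave.
\end{proof}

There are $O(s)$ packets with slack of order $s$, and each has to be
seen about once every $s$ slots. On average, a constant number of lines
should therefore be enough for each of the $\log B$ orders of
magnitude. The difficulty is that these packets may all come back at
nearly the same time.

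To spread them, take a binary tree of fair splitters, each sending its
items alternately to its two children. Feed the root with items
numbered $\varphi=0,1,2,\ldots$ The tosses seen by item $\varphi$ are its
binary digits, so the node it reaches at depth $j$ is determined by
$\varphi\bmod 2^j$. With true coins, it would reach each such node with
probability $2^{-j}$. Alternation gives the same loads up to rounding:
\begin{equation}\label{eqn:deal}
  \text{among $\ell$ consecutive items, at most $2^{-j}\ell+1$ reach a
  given node at depth $j$.}
\end{equation}

We cut time into \emph{frames} of $F$ slots, and identify the nodes at
depth $j$ with the residue classes of frames modulo $2^j$. The packets
received during one frame form a \emph{batch}. The control rule numbers
each batch in priority order and deals it through the tree. A packet
that can stay away for about $2^j$ frames is then seen only in the
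frames of its own residue class.

Whatever happens later, the packets of small slack form at most two
intervals of each batch, so~\eqref{eqn:deal} applies to them at every
depth. Thus the same tosses serve for all orders of magnitude. The
rounding errors add up over the batches, but a frame can absorb an
error of $O(F)$. We can therefore keep $O(F)$ batches, which amounts to
holding each packet for $O(F^2)$ slots.

\subsection{Carousels}

The resulting module is called the \emph{carousel of order $m$}. A
packet at the switch may be \emph{admitted} to a carousel. It then
circulates in the lines of the carousel, until it is \emph{released} at
the switch in a later slot.

\begin{proposition}\label{prop:carousel}
  Let $m\ge4$ and $F:=2^m$. There is a set of at most $70000\,m$ lines,
  of total length $O(F^2)$, and a control rule with the following
  property. Consider a scenario with one port. Suppose that in each
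  slot $t$ at most $301$ packets are admitted, all in $Q_t$ and with
  $4F\le\sigma_t(p)<4F^2$. Then
  \begin{enumerate}[label=(\roman*),nosep]
  \item the admitted packets are held in these lines until their
    release, and no two enter the same line in the same slot;
  \item at most $100$ packets are released in each slot, and they are
    determined before that slot;
  \item in every slot $t$ from its admission to its release, both
    included, a packet $p$ belongs to $Q_t$ and satisfies
    $F\le\sigma_t(p)<8F^2$.
  \end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} will follow by combining carousels of orders
about $\frac12\log B$, $\frac14\log B$, $\frac18\log B$, and so on.

\subsection{Queues with several ports}

Priority queues with several inputs and outputs were studied
in~\cite{mimo}. Our construction is optimal for them too, with
constants independent of the number of ports.

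\begin{theorem}\label{thm:ports}
  For $1\le\rho\le B$, the minimum number of lines in a delay network
  that emulates a priority queue of size $B$ with $\rho$ ports is
  $\Theta(\rho\log(1+B/\rho))$. The upper bound is achieved with total
  length $O(B)$.
\end{theorem}

We prove the upper bound in Section~\ref{sec:ports} and the lower bound
in Section~\ref{sec:lower}.

\section{The concentration problem}\label{sec:concentration}

The splitters balance the load between frames, but not between the
slots of a frame. This section provides the second kind of balancing,
with one extra delay per packet. The same $O(m)$ possible delays are
shared by all the packets, whatever their slack.

Let $F=2^m$ and $D:=20000\,(m+2)$. The first lemma is the cyclic case of
the Alon--Roichman theorem~\cite{ar}, in the form of a mixing
inequality. We include the standard proof.

\begin{lemma}\label{lemma:mixing}
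  There are $\delta_1,\ldots,\delta_D\in\{1,\ldots,F\}$ such that, for
  every $T\subseteq\Z_F$ and every function $z:\Z_F\to[0,U]$ with sum
  $Z$,
  \[\sum_{x\in\Z_F}z(x)\,\frac{|\{i: x+\delta_i\in T\}|}{D}
    \ \le\ \frac{Z|T|}{F}+\frac1{80}\sqrt{UZ|T|}.\]
\end{lemma}

\begin{proof}
  Let $\lambda:=1/80$ and let $\omega$ be a primitive $F$-th root of
  unity. Choose the $\delta_i$ independently and uniformly, and set
  $\mu_k:=\frac1D\sum_i\omega^{k\delta_i}$ for $0<k<F$. The real and
  imaginary parts of $\mu_k$ are averages of independent variables in
  $[-1,1]$ with mean zero. By Hoeffding's inequality, each exceeds
  $\lambda/\sqrt2$ in absolute value with probability at most
  $2e^{-\lambda^2D/4}$. Since
  $\lambda^2D/4=\frac{25}{32}(m+2)>\ln(4F)$, some choice has
  $|\mu_k|\le\lambda$ for all $0<k<F$.

  Define $(Af)(x):=\frac1D\sum_if(x+\delta_i)$. The characters of $\Z_F$
  are an orthogonal basis of eigenvectors of $A$. The eigenvalue is $1$
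  for the constant character, and $\mu_k$ for the others. Hence
  \[\langle z,A\mathbf 1_T\rangle\le
    \frac{Z|T|}F+\lambda\|z\|_2\|\mathbf 1_T\|_2,\]
  and we conclude with $\|z\|_2^2\le UZ$.
\end{proof}

We fix such a sequence $\delta_1,\ldots,\delta_D$.

\begin{definition}
  An instance of the \emph{concentration problem} is a finite set of
  packets, each with an \emph{offset} $x(p)\in\Z_F$ and a \emph{type}.
  Each type $y$ has an integer \emph{capacity} $c_y\ge100$. A solution
  gives each packet an index $i(p)\in\{1,\ldots,D\}$ so that
  \begin{itemize}[nosep]
  \item packets with the same offset have distinct indices;
  \item for each type $y$ and each $x'\in\Z_F$, at most $c_y$ packets of
    type $y$ satisfy $x(p)+\delta_{i(p)}=x'$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lemma:concentration}
  An instance has a solution, computable by one maximum flow per type,
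  provided that
  \begin{enumerate}[label=C\arabic*,nosep]
  \item\label{c:offset} at most $D/2$ packets have any given offset;
  \item\label{c:both} at most $40000$ packets have any given offset and
    type;
  \item\label{c:type} for each $y$, at most $c_yF/4$ packets have type
    $y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We treat the types one after the other. Let $y$ be the current type,
  and $z(x)$ the number of its packets with offset $x$. An index is
  \emph{free at $x$} if it has not been given to a packet of an earlier
  type with offset $x$.

  Build a flow network with a source, a sink, and a left and a right
  copy of $\Z_F$. Join the source to each left vertex $x$ with capacity
  $z(x)$. For each index $i$ free at $x$, add an arc of capacity $1$ from
  $x$ to the right vertex $x+\delta_i$. Join each right vertex to the
  sink with capacity $c_y$. An integral flow of value $\sum_xz(x)$ gives
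  the indices for type $y$, so it suffices to bound every cut from
  below by this sum.

  Consider a cut whose source side contains the set $S$ of left
  vertices and the set $T$ of right vertices. Let $e(x)$ be the number of
  indices $i$ free at $x$ with $x+\delta_i\notin T$. Let
  $S_0:=\{x\in S:e(x)<z(x)\}$ and $Z:=\sum_{x\in S_0}z(x)$. The capacity
  of the cut is
  \[\sum_{x\notin S}z(x)+\sum_{x\in S}e(x)+c_y|T|
    \ \ge\ \sum_xz(x)-Z+c_y|T|.\]
  It remains to prove that $Z\le c_y|T|$.

  Let $x\in S_0$. The number of indices $i$ with $x+\delta_i\notin T$ is
  at most $z(x)$ plus the number of indices that are not free at $x$.
  By~\ref{c:offset}, this is at most $D/2$. Apply
  Lemma~\ref{lemma:mixing} to $z\mathbf 1_{S_0}$, with $U=40000$
  by~\ref{c:both}. We get
  \[\frac Z2\le\frac{Z|T|}F+\frac52\sqrt{Z|T|}.\]
  If $Z>c_y|T|$, then $|T|<F/4$ by~\ref{c:type}, and $|T|<Z/100$. Both
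  terms on the right are then less than $Z/4$, a contradiction.
\end{proof}

\section{Computing a schedule}\label{sec:schedule}

We now decide in which frames each packet of a carousel is seen. We
work under the hypotheses of Proposition~\ref{prop:carousel}.

\emph{Frame} $n$ consists of the slots $nF,\ldots,nF+F-1$, and
\emph{epoch} $q$ consists of the frames $qF,\ldots,qF+F-1$. We write
\[s_n(p):=\sigma_{nF-1}(p)\]
for the slack of $p$ just before frame $n$. \emph{Batch} $n_0$ is the set
of packets admitted during frame $n_0-1$. Its members are numbered
$0,1,2,\ldots$ in priority order, and the number $\varphi(p)$ of $p$ is
its \emph{phase}. A packet may be admitted several times. All the
quantities attached to it refer to one visit, and are defined anew for
the next visit.

\subsection{Horizons}

The horizon of a packet governs how long it stays away from the switch.
It is small when the packet has just been admitted, when its slack is
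small, or when its visit is about to end.

\begin{definition}
  Let $p$ belong to batch $n_0$, and let $q$ be the epoch of frame $n_0$.
  The packet $p$ is \emph{active} at frame $n_0$. If $p$ is active at frame
  $n$, its \emph{horizon} is
  \begin{equation}\label{eqn:horizon}
    h_n(p):=\min\Big\{\,n-n_0+2,\quad \frac{s_n(p)}F-2,\quad
    d(p)-n\,\Big\},
  \end{equation}
  where the third term is omitted when $n<(q+1)F$. The \emph{deadline}
  $d(p)$ is defined if $p$ is active at frame $(q+1)F$, by
  \[d(p):=(q+2)F+\left\lfloor\frac{s_{(q+1)F}(p)}{8F}\right\rfloor.\]
  A packet active at frame $n$ remains active at frame $n+1$ if and only
  if $h_n(p)\ge2$. We denote by $n_1$ its last active frame.
\end{definition}

Notice that $h_n(p)$ is known before frame $n$ starts. The packet will be
released during frame $n_1+1$, so a later visit cannot be active before
frame $n_1+2$. Hence the visits active at a given frame belong to
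distinct packets.

\begin{lemma}\label{lemma:horizon}
  The horizons are well defined, and
  \begin{enumerate}[label=(\roman*),nosep]
  \item if $d(p)$ is defined, it is a frame of epoch $q+2$ and
    $n_1\le d(p)-1$. In all cases $n_1\le n_0+3F-2$;
  \item from its admission to the end of frame $n_1+1$, the packet $p$
    is in the queue and its slack is in $[F,8F^2)$;
  \item $|h_{n+1}(p)-h_n(p)|\le1$ for $n_0\le n<n_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use Claim~\ref{claim:slack}(ii) throughout. The slack is at least
  $4F$ at admission, so it is at least $3F$ until the end of frame
  $n_0-1$. If $h_n(p)\ge2$, then $s_n(p)\ge4F$, so $p$ is still in the queue
  $F$ slots later and $s_{n+1}(p)\ge3F$. By induction, $s_n(p)$ is defined
  and at least $3F$ at every active frame $n$. The slack then stays at
  least $F$ during frames $n$ and $n+1$. This proves the lower bound
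  in~(ii).

  The slack is less than $4F^2$ at admission, hence less than $8F^2$
  during the next $4F^2$ slots. As $(q+1)F\le n_0+F$, this covers the
  slot in which the deadline is set. Therefore
  $(q+2)F\le d(p)\le(q+3)F-1$. The third term of~\eqref{eqn:horizon}
  equals $1$ at frame $d(p)-1$, so $n_1\le d(p)-1\le n_0+3F-2$. If no
  deadline is set, then $n_1<n_0+F$. This proves (i). The frames
  $n_0-1,\ldots,n_1+1$ contain at most $(3F+1)F\le4F^2$ slots, which
  completes (ii).

  Each term of~\eqref{eqn:horizon} changes by at most $1$ from a frame to
  the next. When the third term appears, at $n+1=(q+1)F$, its value is at
  least $F$, while $h_n(p)\le n-n_0+2\le F+1$. This proves (iii).
\end{proof}

\subsection{Stops}

\begin{definition}
  The \emph{stops} of $p$ are frames, defined as follows. The first stop
  is $n_0$. The \emph{level} of a stop $n<n_1$ is the largest integer
  $j\ge0$ such that
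  \[n\equiv\varphi(p)\pmod{2^j}\qquad\text{and}\qquad 2^{j+1}\le h_n(p),\]
  and the next stop is $n+2^j$.
\end{definition}

The level exists because $h_n(p)\ge2$ for $n<n_1$. It is the depth of the
packet in the tree of splitters. Figure~\ref{fig:stops} shows how the
first two layers of the tree separate four packets.

\begin{figure}[ht]
  \centering
  \newcommand{\st}{$\bullet$}
  \begin{tabular}{r|*{16}{c}}
    frame&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
    $\varphi=0$&\st&\st&\st&&\st&&\st&&\st&&&&\st&&&\\
    $\varphi=1$&\st&\st&\st&\st&&\st&&\st&&\st&&&&\st&&\\
    $\varphi=2$&\st&\st&\st&&\st&&\st&&&&\st&&&&\st&\\
    $\varphi=3$&\st&\st&\st&\st&&\st&&\st&&&&\st&&&&\st
  \end{tabular}
  \caption{The stops of four packets of one batch, with frames counted
    from $n_0$, when the first term of~\eqref{eqn:horizon} is the
    smallest. The packets start together. Each of the frames $8$ to $15$
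    receives exactly one of them.}
  \label{fig:stops}
\end{figure}

Although the congruence may keep a packet from moving to a higher
level, it never does so for long.

\begin{lemma}\label{lemma:stops}
  \begin{enumerate}[label=(\roman*),nosep]
  \item The last stop is $n_1$. The stop before it, if any, has level $0$.
  \item A stop $n$ of level $j$ satisfies $2\cdot2^j\le h_n(p)<6\cdot2^j$,
    and $j\le m$.
  \item If a stop of level $j$ is followed by a stop of level $j'$, then
    $j-2\le j'\le j+1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We drop $p$ from the notation, and use Lemma~\ref{lemma:horizon}(iii)
  repeatedly. Let $n$ be a stop of level $j$.

  (i) By induction on $u$, for $0\le u<2^j$ the packet is active at frame
  $n+u$ and $h_{n+u}\ge2^{j+1}-u\ge2$. Hence $n+2^j\le n_1$, and the
  sequence of stops ends exactly at $n_1$. If $n+2^j=n_1$, then
  $2>h_{n_1}\ge2^j$, so $j=0$.

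  (ii) The lower bound holds by definition. It gives
  $2^{j+1}\le n-n_0+2\le3F$, hence $j\le m$. For the upper bound, let
  $i:=j+1$ and suppose that $h_n\ge3\cdot2^i$. By maximality of $j$, we
  have $n\not\equiv\varphi\pmod{2^i}$. Thus $n':=n-2^j$ is congruent to
  $\varphi$ modulo $2^i$, and no integer in $(n',n]$ is. Moreover
  $n'\ge n_0$, because $n-n_0\ge h_n-2\ge2^j$.

  Let $v$ be the last stop with $v\le n'$, and let $k$ be its level. As $n$
  is a stop, the next stop $v+2^k$ lies in $(n',n]$. There are two cases.
  \begin{itemize}[nosep]
  \item If $v=n'$, then $h_v\ge h_n-2^j\ge2^{i+1}$, and therefore $k\ge i$.
  \item If $v<n'$, then $n'$ lies strictly between two consecutive
    members of $\varphi+2^k\Z$. Since $n'\in\varphi+2^i\Z$, we get $k>i$.
  \end{itemize}
  In both cases $v+2^k\equiv\varphi\pmod{2^i}$, a contradiction.

  (iii) By (ii), the horizon at frame $n+2^j$ lies in $[2^j,7\cdot2^j)$ and
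  also in $[2\cdot2^{j'},6\cdot2^{j'})$. Hence
  $\frac16<2^{j'-j}<\frac72$.
\end{proof}

\subsection{The schedule is balanced}

To apply~\eqref{eqn:deal}, we need the packets of small horizon to form
few intervals.

\begin{lemma}\label{lemma:intervals}
  For each batch, each frame $n$ and each real $x$, the packets of the
  batch that are active at frame $n$ form an interval of the batch. So do
  those among them with $h_n(p)\ge x$.
\end{lemma}

\begin{proof}
  The proof is by induction on $n\ge n_0$. At frame $n_0$, the whole batch
  is active. Suppose that the active packets at frame $n$ form an
  interval $A$. The condition $h_n(p)\ge x$ is the conjunction of a
  condition common to the whole batch, a lower bound on $s_n(p)$, and
  possibly a lower bound on $d(p)$. The last one amounts to a lower bound
  on $s_{(q+1)F}(p)$. All the packets of $A$ are in the queue at the slots
  involved. By Claim~\ref{claim:slack}(i), each condition defines an
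  interval of $A$, and so does their conjunction. The case $x=2$ gives the
  active packets at frame $n+1$.
\end{proof}

\begin{proposition}\label{prop:balanced}
  For each frame $n$,
  \begin{enumerate}[label=(\roman*),nosep]
  \item at most $24F$ packets have their last stop at $n$;
  \item for each $j$, at most $2000F$ packets have a stop of level $j$ at
    $n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  First, at most $16F$ visits have any given deadline. Indeed, the
  deadline determines $q$ by Lemma~\ref{lemma:horizon}(i). These visits
  are therefore all active at frame $(q+1)F$, and their slacks
  $s_{(q+1)F}$ take at most $8F$ values. Each value is taken at most twice
  by Claim~\ref{claim:slack}(i). Recall also that a packet active at
  frame $n$ cannot have a deadline smaller than $n+1$.

  (i) If $h_n(p)<2$, then $s_n(p)<4F$ or $d(p)=n+1$. There are at most $8F$
  packets of the first kind, and $16F$ of the second.

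  (ii) Let $x:=6\cdot2^j$, and let $P$ be the set of packets active at frame
  $n$ with $h_n(p)<x$. We count them according to a term
  of~\eqref{eqn:horizon} that is less than $x$.
  \begin{itemize}[nosep]
  \item For the first term, there are at most $x$ batches, each with at
    most $301F$ packets.
  \item For the second, there are at most $2(x+2)F\le3xF$ packets.
  \item For the third, there are at most $x$ deadlines, each with at most
    $16F$ packets.
  \end{itemize}
  Thus $|P|\le320\,xF=1920\cdot2^jF$.

  By Lemma~\ref{lemma:horizon}(i), at most $3F$ batches have a packet
  active at frame $n$. By Lemma~\ref{lemma:intervals}, $P$ meets each of
  them in at most two disjoint intervals. By
  Lemma~\ref{lemma:stops}(ii), a packet with a stop of level $j$ at $n$
  belongs to $P$, and its phase is congruent to $n$ modulo $2^j$.
  Summing~\eqref{eqn:deal} over the intervals, the number of such packets
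  is at most
  \[2^{-j}|P|+6F\le1926F.\qedhere\]
\end{proof}

The bound in (i) does not depend on the admission rate. This is what
allows a carousel to have a lower peak rate at its output than at its
input.

\section{Design of priority queues}\label{sec:design}

\subsection{The lines of a carousel}

\begin{definition}
  The \emph{carousel of order $m$} consists of
  \begin{itemize}[nosep]
  \item $301$ \emph{entry lines} of length $F$;
  \item for each $i\in\{1,\ldots,D\}$, two \emph{short lines}, of lengths
    $\delta_i$ and $\delta_i+F$;
  \item for each $j\in\{1,\ldots,m\}$, $8000$ \emph{long lines} of level
    $j$, of length $(2^j-1)F$.
  \end{itemize}
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:carousel}]
  There are $301+40000(m+2)+8000m\le70000\,m$ lines, as $m\ge4$. The entry
  and short lines have total length $O(mF)$, and the long lines have total
  length $O(F^2)$.

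  We describe the control rule while proving the following invariant by
  induction on $n$.
  \begin{quote}
    Each packet with a stop at $n$ is available at the switch in a slot
    $nF+x(p)$, where the offset $x(p)\in\{0,\ldots,F-1\}$ is known before
    frame $n$. Among those with a given offset, at most $301$ are at their
    first stop, and for each $j$ at most $8000$ come from a stop of level
    $j$.
  \end{quote}
  The packets admitted in a slot take distinct entry lines. They come
  out in the next frame, which is their first stop, at the same offset.
  This gives the invariant for first stops.

  Before frame $n$, form an instance of the concentration problem with
  the packets that have a stop at $n$. A packet at its last stop has type
  \emph{out}, with capacity $100$. Any other packet has its level as its
  type, with capacity $8000$. Condition~\ref{c:offset} holds because
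  \[301+8000(m+1)\le D/2.\]
  By Lemma~\ref{lemma:stops}(i) and (iii), the packets of a given type are
  at their first stop or come from one of at most four levels. Since
  $301+4\cdot8000\le40000$, condition~\ref{c:both} holds.
  Condition~\ref{c:type} follows from Proposition~\ref{prop:balanced}.
  Lemma~\ref{lemma:concentration} thus provides indices $i(p)$.

  In slot $nF+x(p)$, the packet $p$ enters one of the two short lines of
  index $i=i(p)$. It takes the one of length $\delta_i$ if
  $x(p)+\delta_i\ge F$, and the other one otherwise. Only packets with a
  stop at $n$ enter short lines during frame $n$, and those in the same
  slot have distinct indices, so there is no collision. The packet comes
  out during frame $n+1$, at offset $x':=(x(p)+\delta_i)\bmod F$. It is then
  treated according to its type.
  \begin{itemize}[nosep]
  \item Type \emph{out}: it is released. At most $100$ packets are released
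    in this slot, and they were chosen before frame $n$.
  \item Type $0$: its next stop is $n+1$, and it is already available at
    the switch, with offset $x'$.
  \item Type $j\ge1$: it enters a long line of level $j$. At most $8000$
    packets do so in this slot, so they can take distinct lines. It comes
    out in frame $n+2^j$, which is its next stop, with offset $x'$.
  \end{itemize}
  The packets that reach a frame $n'$ from a stop of level $j$ all come
  from frame $n'-2^j$. Hence at most $8000$ of them share an offset, and the
  invariant is maintained.

  This proves (i) and (ii). Each packet is released during frame
  $n_1+1$, so (iii) follows from Lemma~\ref{lemma:horizon}(ii).
\end{proof}

\subsection{Queues with one port}

We connect the carousels in the way the multiplexers are connected
in~\cite{tang}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start from $\max\{4,\lceil\frac12\log B\rceil\}$, and replace the current
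  value $m$ by $\lceil m/2\rceil$ as long as $m\ge7$. Let $m_1<\cdots<m_k$ be
  the values obtained, including the initial one. Then $4\le m_1\le6$. Set
  $F_i:=2^{m_i}$ for $i\le k$, and $F_{k+1}:=F_k^2\ge B$. Since
  $2m_i-1\le m_{i+1}\le2m_i$ for $i<k$, we have
  \begin{equation}\label{eqn:growth}
    8F_i\le\tfrac12F_i^2\le F_{i+1}\le F_i^2\qquad(1\le i\le k).
  \end{equation}

  The network consists of $512$ lines of length $1$ and, for each $i$, a
  carousel of order $m_i$, called carousel $i$. In slot $t$, call a packet
  \emph{loose} if it arrives, comes out of one of the $512$ unit lines, or
  is released by a carousel. A loose packet that has to leave is sent
  out. Any other loose packet $p$
  \begin{itemize}[nosep]
  \item enters one of the unit lines if $\sigma_t(p)<4F_1$;
  \item is admitted to carousel $i$ if $4F_i\le\sigma_t(p)<4F_{i+1}$.
  \end{itemize}
  These cases cover all the possible slacks. The unit lines suffice,
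  since fewer than $8F_1\le512$ packets have slack less than $4F_1$.

  We check the hypotheses of Proposition~\ref{prop:carousel} by induction
  on $t$. The admitted packets have their slack in the required range
  by~\eqref{eqn:growth}. The releases of slot $t$ are determined before
  that slot, so the proposition applies to them by induction. A packet
  released by carousel $i$ has slack in $[F_i,8F_i^2)$.
  By~\eqref{eqn:growth},
  \[F_i\ge4F_{i-1}\ \text{ if } i\ge2,\qquad
    8F_i^2\le16F_{i+1}\le4F_{i+2}\ \text{ if } i+2\le k.\]
  So the only carousels that can admit this packet are $i-1$, $i$ and $i+1$.
  A packet coming from a unit line is admitted only if its slack is
  exactly $4F_1$. There are at most two such packets, and they go to
  carousel $1$. Counting the arrival, carousel $1$ admits at most $1+2+200$
  packets, and any other carousel at most $1+300$. This completes the
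  induction.

  By Proposition~\ref{prop:carousel}(iii), a packet held by a carousel at
  the end of slot $t-1$ belongs to $Q_t$. Hence a packet that has to leave
  in slot $t$ either arrives in that slot or comes out of a unit line. It
  is loose, and leaves on time.

  Finally, $m_i\le\frac47m_{i+1}$ for $i<k$, so
  $\sum_im_i\le\frac73m_k\le\frac73(\frac12\log B+4)$. The number of lines
  is at most
  \[512+70000\sum_im_i\le10^5\log B+10^6.\]
  Their total length is $O(\sum_iF_i^2)=O(F_k^2)=O(B)$.
\end{proof}

The control rule only sorts batches, evaluates horizons and computes
maximum flows. It performs a number of operations polynomial in $B$ in
each slot.

\subsection{From one port to several}\label{sec:ports}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ports}]
  Divide each slot into $2\rho$ steps, numbered from $0$. Let the arrivals
  take place one at a time in the first $\rho$ steps, and the departures
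  in the last $\rho$ steps. This is a scenario with one port and size
  $B+\rho\le2B$. Take the network built above for that size, with lengths
  measured in steps.

  A packet that enters a line of length $d$ at step $u$ of slot $t$ comes out
  in slot $t+\lfloor(u+d)/(2\rho)\rfloor$. Replace this line by one line of
  length $\lfloor(u+d)/(2\rho)\rfloor$ for each $u\in\{0,\ldots,2\rho-1\}$,
  and omit those of length zero. In each slot, the control rule simulates
  the $2\rho$ steps. It follows each packet at the switch through the
  omitted lines, until the packet leaves or enters a retained line, and
  sends it there directly. Each retained line corresponds to one line
  and one step, so it receives at most one packet per slot.

  A line of length $d$ is replaced by $\min\{d,2\rho\}$ lines of total length
  $d$. The total length is therefore still $O(B)$. We count the lines in
  two cases.

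  Case 1: $B\ge\rho^{3/2}$. Then $\log B\le3\log(B/\rho)$, and the number of
  lines is $O(\rho\log(2B))=O(\rho\log(1+B/\rho))$.

  Case 2: $B<\rho^{3/2}$. We have $F_k=O(\sqrt B)$, and $F_{k-1}^2\le2F_k$ if
  $k\ge2$. Apart from the long lines of carousel $k$, the lines thus have
  total length $O(\sqrt B\log(2B))=O(\rho)$, and they give $O(\rho)$ lines.
  The long lines of carousel $k$ give at most
  \[8000\sum_{j=1}^{m_k}\min\{2^jF_k,2\rho\}\]
  lines. The terms with $2^jF_k\le2\rho$ sum to $O(\rho)$. Since
  $2^jF_k\le F_k^2=O(B)$, there are $O(\log(1+B/\rho))$ other terms, each
  equal to $2\rho$.
\end{proof}

\section{Lower bounds for the number of lines}\label{sec:lower}

The logarithmic lower bound for one port is due to Sarwate and
Anantharam~\cite{sa}. The usual argument, filling the queue and then
draining it, extends to several ports and completes the proof of
Theorem~\ref{thm:ports}. It only serves packets at the front, so it also
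applies to ordinary priority queues.

\begin{proposition}
  A delay network that emulates a priority queue of size $B$ with $\rho$
  ports has at least $\rho\ln(1+B/\rho)$ lines.
\end{proposition}

\begin{proof}
  Let $d_1\le\cdots\le d_M$ be the lengths, and $S_i:=d_1+\cdots+d_i$, with
  $S_0=0$. The network can hold $B$ packets, so $S_M\ge B$. Let $i$ be such
  that $S_i<B$.

  Let packets arrive one per slot, with no departure. The first $i$ lines
  hold at most $S_i$ packets. Hence some packet enters another line, in a
  slot $t$ with $|Q_t|\le S_i+1$. From slot $t+1$ on, stop the arrivals and
  serve $\rho$ packets per slot until the queue is empty. This packet must
  come back in time, so
  \[d_{i+1}\le\left\lceil\frac{S_i+1}\rho\right\rceil\le\frac{S_i}\rho+1.\]
  Therefore $S_{i+1}+\rho\le(1+1/\rho)(S_i+\rho)$. Applying this up to the
  first index at which $S_i\ge B$, we get
  \[B+\rho\le\rho\,(1+1/\rho)^M\le\rho\,e^{M/\rho}.\qedhere\]
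\end{proof}

\section{Perspectives}\label{sec:perspectives}

Up to a constant factor, a priority queue needs no more delay lines
than a first-in first-out queue. Our constant is far too large for
practical use, and the designs of~\cite{tang,cheng} remain smaller at
realistic sizes. It would be interesting to determine the best constant,
and to know whether it differs for the two kinds of queues. The lengths
of our short lines come from a probabilistic argument, and a simple
explicit choice may help here.

We counted lines, or equivalently ports of the crossbar switch. One may
instead count switches with two inputs and two outputs, as is done for
the splitter networks of~\cite{cgn}. A Beneš network~\cite{benes} realizes
every permutation of $N$ ports with $O(N\log N)$ such switches. Hence
Theorem~\ref{thm:main} gives a priority queue with $O(\log B\log\log B)$
of them. Is $O(\log B)$ enough in this stricter measure?

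Finally, our control rule solves maximum flow problems with up to
$\Theta(\sqrt B)$ vertices between two frames. Can the same number of
lines be operated with a number of operations per slot that is
polylogarithmic in $B$ in the worst case?

\end{document}
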